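# On the density matrix of the $\mathfrak{sl}_N$-model for chain segments of arbitrary length

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the reduced quantum Knizhnik–Zamolodchikov equation of the $\mathfrak{sl}_N$-invariant exchange model for every $N$ and every number $n$ of sites. The solution is an exactly normalized $n$-fold integral of two nonsymmetric Heckman–Opdam functions with coupling $1/N$. For $N\ge3$ we prove that it is the only solution with the required analytic properties. We also prove, without the Bethe ansatz, that its homogeneous limit is a ground state of the infinite chain.

## 1. Introduction

The static correlation functions of the spin-1/2 Heisenberg chain are known in great detail. Multiple integrals for the density matrix of a finite segment were obtained from vertex operators [1] and from the algebraic Bethe ansatz [2]. Their factorization was observed in [3] and was explained by the reduced quantum Knizhnik–Zamolodchikov (rqKZ) equation [4] and the fermionic basis [5]. A recent approach derives factorization formulas from conservation laws [6].

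Much less is known about the higher-rank chain

$$H_L=\sum_{j=1}^L P_{j,j+1},\tag{1.1}$$

where $P$ exchanges two copies of $V=\mathbb C^N$ and the boundary conditions are periodic. Sutherland diagonalized it by the nested Bethe ansatz [7]. For its $q$-deformation, vertex operators give integral formulas [8, 9]. These are known only up to normalization, and the number of integrations grows with the rank as well as with the length $n$ of the segment.

Boos, Hutsalyuk and Nirov [10] and Ribeiro and Klümper [11] found functional equations for the density matrix and solved them for $N=3$, $n\le3$. The rqKZ equation was extended to all simple Lie algebras in [12]. Jürgens and Boos [13] studied the residues of its solution and left a recursion in $n$ as an open problem. As far as we know, no normalized solution has been given for any $N\ge3$ and $n\ge4$.

In this paper we give such a solution for all $N$ and $n$. The rank enters our integral only as a parameter, and the homogeneous limit is taken by substitution. The formula is manifestly positive. This lets us prove that it describes a ground state, independently of the heuristic derivation of the rqKZ equation. We do not prove that the infinite chain has only one ground state.

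Our tools are Cherednik's operators [14] and Opdam's eigenfunctions [15]. The connection of these operators with the rational $R$-matrix is well known [16], and nonsymmetric Macdonald polynomials have been used to build polynomial qKZ solutions [17]. The new ingredient is a pairing of two eigenfunctions in which integration by parts produces the partial trace over $\mathbb C^N$.

The paper is organized as follows. Section 2 fixes the algebraic notation, and Section 3 lists the properties required of the density matrix. Section 4 contains the general solution, its evaluation for $n=2,3$, and the homogeneous limit. Section 5 gives our conclusions. The three appendices treat an asymptotic formula for the eigenfunctions, uniqueness, and a lower bound on the energy.

## 2. The rational $\mathfrak{sl}_N$ model

Let $N\ge2$ and $\lambda_{ij}=\lambda_i-\lambda_j$. We denote by $\sigma\mapsto P_\sigma$ the action of the symmetric group $\mathcal S_n$ on $V^{\otimes n}$, and by $\mathcal S_{n-1}$ the stabilizer of $1$. The scalar prefactor of the $R$-matrix cancels from our equations, so we take

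$$R_{ij}(x)=\frac{x+P_{ij}}{x+1},\qquad T(u)=R_{1n}(u-\lambda_n)\cdots R_{12}(u-\lambda_2).\tag{2.1}$$

The anti-fundamental representation enters through the product

$$Y*Z=(Y^{t_1}Z^{t_1})^{t_1},$$

where $t_1$ is transposition in the first space. This product is associative, is reversed by total transposition, and satisfies $\operatorname{tr}(Y*Z)=\operatorname{tr}(YZ)$. If $Y$ and $Z$ have only the first site in common, then $Y*Z=ZY$. Hence

$$T^+(u)=\Bigl(1+\frac{P_{12}}{u-\lambda_2}\Bigr)*\cdots*\Bigl(1+\frac{P_{1n}}{u-\lambda_n}\Bigr),\qquad
T^-(u)=\Bigl(1-\frac{P_{1n}}{u-\lambda_n}\Bigr)*\cdots*\Bigl(1-\frac{P_{12}}{u-\lambda_2}\Bigr)$$

are scalar multiples of $T(u)$ and $T(u)^{-1}$. Since $P_{1j}*P_{1j}=NP_{1j}$, we have the crossing relation

$$T^-(u)*T^+(u-N)=T^+(u-N)*T^-(u)=1.\tag{2.2}$$

We also need the maps $K_jY=\bigl(1\otimes\operatorname{tr}_1(YP_{1j})\bigr)P_{1j}$, where $P_{11}=1$. A check on matrix units gives $K_jY=Y*P_{1j}$ for $j\ge2$. If $\sigma(i)=1$, then $P_\sigma=P_\tau P_{1i}$ with $\tau\in\mathcal S_{n-1}$, and so

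$$K_iP_\sigma=NP_\sigma,\qquad K_jP_\sigma=P_\sigma P_{ij}\quad(j\ne i).\tag{2.3}$$

## 3. Static correlation functions and density matrix

The inhomogeneous density matrix $D_n(\lambda)\in\operatorname{End}V^{\otimes n}$ gives expectation values $\langle O\rangle_\lambda=\operatorname{tr}(D_n(\lambda)O)$. We write $\lambda'=(\lambda_2,\dots,\lambda_n)$. The family $(D_n)_{n\ge1}$ is required to have the following properties.

1. *Normalization:* $\operatorname{tr}D_n=1$.
2. *Reduction:* $\operatorname{tr}_1D_n(\lambda)=D_{n-1}(\lambda')$ and $\operatorname{tr}_nD_n(\lambda)=D_{n-1}(\lambda_1,\dots,\lambda_{n-1})$.
3. *Asymptotics:* for fixed imaginary $\lambda'$, $D_n(\lambda)\to N^{-1}\,1\otimes D_{n-1}(\lambda')$ as $\lambda_1\to\pm i\infty$ along the imaginary axis.
4. *Exchange:* interchanging $\lambda_i$ and $\lambda_{i+1}$ replaces $D_n$ by $\check RD_n\check R^{-1}$, where $\check R=P_{i,i+1}R_{i,i+1}(\lambda_{i,i+1})$.
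5. *Translation:* $D_n$ depends only on the differences $\lambda_{ij}$.
6. *Invariance:* $D_n$ commutes with the diagonal action of $GL_N$.
7. *Analyticity:* $D_n$ is holomorphic in the tube $\mathcal U_n=\{|\operatorname{Re}\lambda_{ij}|<N\}$ and grows at most polynomially in each smaller closed tube.

Properties 1–6 are those of [10], up to the convention for ordering matrix factors. Colour conservation follows from property 6. Property 7 makes the function class explicit, and for $N=3$ its strip is the one in which the two-site solution of [10] is regular. Some condition of this kind is needed, because solutions of a homogeneous difference equation can be multiplied by periodic functions with poles.

## 4. The rqKZ equation and its solution

Put $\lambda^-=(\lambda_1-N,\lambda')$, $T=T(\lambda_1)$ and $\widetilde T=T(\lambda_1-N)$. The rqKZ equation [10, 12, 13] says that for every operator $Z$

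$$\bigl\langle(T^{-1}*Z)\,T\bigr\rangle_\lambda=\bigl\langle\widetilde T^{-1}(Z*\widetilde T)\bigr\rangle_{\lambda^-}.\tag{4.1}$$

To compare with [10], let $Z$ be the partial transpose of an operator whose first site is anti-fundamental. The operator $A^{(1)}(\lambda_1)$ of that paper is then $Z\mapsto(T^{-1}*Z)T$. By (2.2), its $A^{(2)}(\lambda_1-2)$ is the inverse of $Z\mapsto\widetilde T^{-1}(Z*\widetilde T)$. In matrix form, (4.1) reads

$$\bigl(TD_n(\lambda)\bigr)*T^{-1}=\widetilde T*\bigl(D_n(\lambda^-)\widetilde T^{-1}\bigr).\tag{4.2}$$

It is imposed, as an identity of meromorphic functions, wherever $\lambda$ and $\lambda^-$ both lie in $\mathcal U_n$.

### 4.1. The eigenfunctions

Permutations act on functions of $t\in\mathbb R^n$ by $(\sigma F)(t)=F(t_{\sigma(1)},\dots,t_{\sigma(n)})$. Let $s_{ij}$ be the transpositions, and put $t_{ij}=t_i-t_j$, $t'=(t_2,\dots,t_n)$, $X_j=e^{t_j}$ and $J=\sum_{j\ge2}s_{1j}$. Define

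$$\Delta_n(t)=\prod_{i<j}\Bigl|2\sinh\frac{t_{ij}}2\Bigr|^{1/N},\qquad W(t)=\prod_{j=1}^n\frac1{4\cosh^2(t_j/2)}.$$

The Cherednik operators with coupling $1/N$, multiplied by $N$, are

$$d_i=N\partial_i+\frac12\sum_{j\ne i}\coth\frac{t_{ij}}2\,(1-s_{ij})+\frac12\sum_{j>i}s_{ij}-\frac12\sum_{j<i}s_{ij}.\tag{4.3}$$

We use three published facts. They are stated in the literature on the hyperplane $\sum t_j=0$, and the remaining direction contributes a plain exponential factor.

**(a)** For every $\lambda\in\mathbb C^n$ there is a unique real-analytic function $E_\lambda$ on $\mathbb R^n$ such that

$$d_iE_\lambda=\lambda_iE_\lambda\quad(1\le i\le n),\qquad E_\lambda(0)=1.\tag{4.4}$$

It is entire in $\lambda$ [15].

**(b)** With $\ell=n(n-1)/2$ and a constant $c$ independent of $\lambda$ and $t$ [19, Proposition 3.1 and Theorem 3.2],

$$\Delta_n(t)|E_\lambda(t)|\le c\,(1+|t|)^\ell\exp\Bigl(\frac1N\max_\sigma\operatorname{Re}(\sigma\lambda)\cdot t\Bigr).\tag{4.5}$$

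**(c)** The function $\Phi_\lambda=\frac1{n!}\sum_\sigma\sigma E_\lambda$ is symmetric in $\lambda$. For generic $\lambda$ and $t_1>\dots>t_n$ one has [15, 20]

$$\Delta_n\Phi_\lambda=\sum_\sigma\mathbf c(\sigma\lambda)\,e^{\sigma\lambda\cdot t/N}(1+\cdots),\qquad
\mathbf c(\lambda)=\prod_{m=1}^n\frac{\Gamma(m/N)}{\Gamma(1/N)}\prod_{i<j}\frac{\Gamma(\lambda_{ij}/N)}{\Gamma((1+\lambda_{ij})/N)}.\tag{4.6}$$

The dots stand for convergent power series in the $e^{-t_{i,i+1}}$ without constant term.

For $s=s_{i,i+1}$, definition (4.3) gives $sd_is=d_{i+1}+s$, and $s$ commutes with the other $d_j$. Uniqueness in (4.4) then yields the usual intertwining relation

$$(1-\lambda_{i,i+1})E_{s\lambda}=(1-\lambda_{i,i+1}s)E_\lambda.\tag{4.7}$$

The operators for the ordering $(2,\dots,n,1)$ are $\tilde d_1=d_1-J$ and $\tilde d_j=d_j+s_{1j}$ for $j\ge2$. They satisfy $\tilde d_jX_1=X_1(d_j+N\delta_{1j})$. This gives the Knop–Sahi recursion [18] in the form

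$$X_1E_{\lambda^-}=E_{(\lambda',\lambda_1)}(t',t_1)=\frac{\lambda_{1n}-s_{1n}}{\lambda_{1n}-1}\cdots\frac{\lambda_{12}-s_{12}}{\lambda_{12}-1}\,E_\lambda.\tag{4.8}$$

Finally, put

$$C_n(\lambda)=\prod_{m=1}^n\frac{\Gamma(1+m/N)}{\Gamma(1+1/N)}\prod_{i<j}\frac{\Gamma(1+\lambda_{ij}/N)}{\Gamma(1+(1+\lambda_{ij})/N)}.\tag{4.9}$$

In Appendix A we show that for $\lambda\in\mathcal U_n$

$$\lim_{t_1\to+\infty}e^{-\lambda_1t_1/N}\Delta_n(t)E_\lambda(t)=\frac{C_n(\lambda)}{C_{n-1}(\lambda')}\,\Delta_{n-1}(t')E_{\lambda'}(t').\tag{4.10}$$

We also show there that, for imaginary $\lambda$ and $t_1\ge0$, the function $\Delta_n|E_\lambda|$ is bounded by a polynomial in $|t'|$ alone.

### 4.2. The case of arbitrary $n$

Introduce the symmetric, $\mathcal S_n$-invariant bilinear form

$$(F,G)=\int_{\mathbb R^n}F(t)\,G(t)\,\Delta_n(t)^2\,W(t)\,dt.$$

Our main result is the following.

**Theorem.** *Let*

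$$\boxed{\;D_n(\lambda)=\frac{1}{N^n\,C_n(\lambda)\,C_n(-\lambda)}\sum_{\sigma\in\mathcal S_n}\operatorname{sgn}(\sigma)\,\bigl(E_\lambda,\sigma E_{-\lambda}\bigr)\,P_\sigma.\;}\tag{4.11}$$

**(A)** *For all $N\ge2$ and $n\ge1$, these matrices have properties 1–7 and satisfy the rqKZ equation (4.2). They are positive semidefinite for imaginary $\lambda$.*

**(B)** *For $N\ge3$, no other family has properties 1–7 and satisfies (4.2).*

**(C)** *For all $N\ge2$, the matrices $D_n(0)$ are the reduced density matrices of a translation-invariant ground state of the infinite chain (1.1).*

We prove (A) here in five steps. Part (B) is proved in Appendix B and part (C) in Section 4.5. We use the notation

$$\mathcal D(F,G)=\sum_\sigma\operatorname{sgn}(\sigma)(F,\sigma G)P_\sigma,\qquad g_\sigma=(E_\lambda,\sigma E_{-\lambda}),\qquad \mathcal Z_n=N^nC_n(\lambda)C_n(-\lambda).$$

Directly from the definition,

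$$\mathcal D(s_{ij}F,G)=-P_{ij}\mathcal D(F,G),\quad \mathcal D(F,s_{ij}G)=-\mathcal D(F,G)P_{ij},\quad \mathcal D(F,G)^t=\mathcal D(G,F).\tag{4.12}$$

**(I) Analyticity, symmetries and positivity.** Let $a=\max|\operatorname{Re}\lambda_{ij}|/N$. By (4.5), the integrand of $g_\sigma$ is at most a polynomial in $|t|$ times $e^{-(1-a)\sum|t_j|}$. So $g_\sigma$ is holomorphic in $\mathcal U_n$ and bounded in smaller closed tubes. The function $\mathcal Z_n$ has no zeros or poles in $\mathcal U_n$, and Stirling's formula gives property 7.

Property 6 is evident. Property 5 holds because a common shift of the $\lambda_j$ by $u$ multiplies $E_{\pm\lambda}$ by $e^{\pm u\sum t_j/N}$. Property 4 follows from (4.7), (4.12) and the symmetry of $\mathcal Z_n$.

For imaginary $\lambda$ we have $E_{-\lambda}=\overline{E_\lambda}$ and $\mathcal Z_n>0$. Positivity then follows from

$$\mathcal D(E_\lambda,E_{-\lambda})=\frac1{n!}\int\Psi\Psi^\dagger\,\Delta_n^2W\,dt,\qquad \Psi(t)=\sum_\sigma\operatorname{sgn}(\sigma)\,(\sigma^{-1}E_\lambda)(t)\,P_\sigma.$$

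**(II) Integration by parts.** The operator $d_1-J/2$ is skew-symmetric for the measure $\Delta_n^2dt$, provided one of the two smooth functions has compact support. Indeed, $N\partial_1\Delta_n^2=\Delta_n^2\sum_j\coth(t_{1j}/2)$ is locally integrable, and each $\coth(t_{1j}/2)s_{1j}$ is skew-symmetric.

In $d_1$ the coefficient of $s_{1j}$ is $-X_j/(X_1-X_j)$, and in $d_1-J$ it is $-X_1/(X_1-X_j)$. Moreover $\partial_1[(1+X_1)W]=W$. Therefore

$$(d_1-J)\bigl[(1+X_1)WF\bigr]=W\bigl[(1+X_1)\,d_1F+(N-J)F\bigr].\tag{4.13}$$

Take the symmetric cutoff $\chi=\prod_j\chi_0(|t_j|-M)$, where $\chi_0$ is smooth, equals $1$ on $(-\infty,0]$ and vanishes on $[1,\infty)$. Then (4.13) gives

$$\int\chi\Bigl[(1+X_1)(d_1F\cdot G+F\cdot d_1G)+(N-J)F\cdot G\Bigr]\Delta_n^2W\,dt=-N\int(\partial_1\chi)(1+X_1)FG\,\Delta_n^2W\,dt.\tag{4.14}$$

The same operator $N-J$ appears in the partial trace. Splitting $\mathcal S_n$ into the cosets $\mathcal S_{n-1}$ and $s_{1j}\mathcal S_{n-1}$, we get

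$$\operatorname{tr}_1\mathcal D(F,G)=\sum_{\tau\in\mathcal S_{n-1}}\operatorname{sgn}(\tau)\bigl((N-J)F,\tau G\bigr)P_\tau.\tag{4.15}$$

Together with (4.12), this implies

$$K_j\mathcal D(F,G)=\sum_{\sigma(j)=1}\operatorname{sgn}(\sigma)\bigl((N-J)F,\sigma G\bigr)P_\sigma.\tag{4.16}$$

We also record a consequence of (4.3):

$$d_1\sigma=\sigma\Bigl(d_j+\sum_{i<j}s_{ij}\Bigr)\qquad\text{if }\sigma(j)=1.\tag{4.17}$$

**(III) Reduction and normalization.** Let $\lambda$ be imaginary. In (4.14) take $F=E_\lambda$ and $G=\tau E_{-\lambda}$ with $\tau\in\mathcal S_{n-1}$. The two terms containing $d_1$ cancel.

Let $M\to\infty$. On the right-hand side, the region $t_1\approx-M$ is exponentially suppressed. In the region $t_1\approx M$ we have $(1+X_1)/(4\cosh^2(t_1/2))\to1$. So (4.10) and dominated convergence give

$$\frac1{\mathcal Z_n(\lambda)}\Bigl(Ng_\tau(\lambda)-\sum_{j\ge2}g_{s_{1j}\tau}(\lambda)\Bigr)=\frac{g_\tau(\lambda')}{\mathcal Z_{n-1}(\lambda')}.\tag{4.18}$$

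By (4.15) this is the left reduction relation. It extends to $\mathcal U_n$ by analyticity.

The substitution $t\mapsto-(t_n,\dots,t_1)$ takes $d_i$ to $-d_{n+1-i}$ and preserves the measure. Hence reversing the order of the sites takes $D_n(\lambda)$ to $D_n(-\lambda_n,\dots,-\lambda_1)$, and the right reduction follows from the left one. Since (4.11) gives $D_1=1/N$, property 1 follows too.

**(IV) The rqKZ equation.** Take $u$ and $\lambda'$ imaginary, and put

$$\beta=(u-\zeta,\lambda'),\qquad\gamma=(u+\zeta,\lambda'),\qquad F=E_\beta,\qquad G=E_{-\gamma},\qquad \theta=\operatorname{Re}\zeta/N.$$

Let $0<\theta<1$. Up to polynomial factors, (4.5) bounds $\Delta_n|F|$ and $\Delta_n|G|$ by $e^{-\theta\min t_j}$. By the first equality in (4.8), it also bounds $\Delta_n|X_1F|$ and $\Delta_n|X_1G|$ by $e^{(1-\theta)\max t_j}$. So $\mathcal D(X_1F,G)$ and $\mathcal D(F,X_1G)$ are holomorphic in $\zeta$ for $0<\theta<1$, while $Y=\mathcal D(F,G)$ converges for $0<\theta<1/2$.

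In the smaller range, apply (4.14) to $F$ and $\sigma G$, where $\sigma(j)=1$. The right-hand side tends to zero. With $x_j=\beta_1-\gamma_j$, relation (4.17) gives

$$x_j\bigl((1+X_1)F,\sigma G\bigr)+\sum_{i<j}\bigl((1+X_1)F,\sigma s_{ij}G\bigr)+\bigl((N-J)F,\sigma G\bigr)=0.$$

Define $B_j=-\sum_{\sigma(j)=1}\operatorname{sgn}(\sigma)((1+X_1)F,\sigma G)P_\sigma$. Multiply the last identity by $\operatorname{sgn}(\sigma)P_\sigma$ and sum over $\sigma$ with $\sigma(j)=1$. By (4.16) and (2.3),

$$x_jB_j=K_jY+\sum_{i<j}B_iP_{ij}=K_j(Y+B_1+\dots+B_{j-1}).$$

Since $Y+B_1+\dots+B_n=-\mathcal D(X_1F,G)$, we conclude that

$$-\mathcal D(X_1F,G)=\Bigl(1+\frac{K_n}{x_n}\Bigr)\cdots\Bigl(1+\frac{K_1}{x_1}\Bigr)Y=\widehat Y*T^+(\beta_1),\qquad \widehat Y=\Bigl(1+\frac{K_1}{x_1}\Bigr)Y.$$

Now replace $(\beta,\gamma)$ by $(-\gamma,-\beta)$ and transpose. This leaves $x_1$ unchanged and gives

$$-\mathcal D(F,X_1G)=T^-(\gamma_1)*\widehat Y.$$

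Eliminating $\widehat Y$, we obtain

$$T^-(\gamma_1)*\mathcal D(X_1F,G)=\mathcal D(F,X_1G)*T^+(\beta_1).$$

This identity continues analytically to $\zeta=N/2$, where $\gamma=\lambda$ and $\beta=\lambda^-$ with $\lambda_1=u+N/2$. By (2.2) it becomes

$$\mathcal D(X_1E_{\lambda^-},E_{-\lambda})*T^-(\lambda_1)=T^+(\lambda_1-N)*\mathcal D(E_{\lambda^-},X_1E_{-\lambda}).$$

Use (4.12) and (4.8), the latter once at $\lambda$ and once at $-\lambda^-$. The two matrices $\mathcal D$ are then generically nonzero scalar multiples of $TD_n(\lambda)$ and $D_n(\lambda^-)\widetilde T^{-1}$. So the two sides of (4.2) are proportional. Both have trace $1$ by step (III), so they are equal.

This proves (4.2) for $\operatorname{Re}\lambda_1=N/2$ and imaginary $\lambda'$. The general case follows by analyticity.

**(V) The asymptotic condition.** Let $\lambda$ be imaginary. Repeat step (II) with the identity

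$$(d_1-J)(WF)=W\bigl(d_1-J-N\tanh(t_1/2)\bigr)F.$$

There is no boundary term. For $\sigma(j)=1$ and $j\ge2$ we get

$$\lambda_{1j}\,g_\sigma=\bigl((J+N\tanh(t_1/2))E_\lambda,\sigma E_{-\lambda}\bigr)-\sum_{i<j}g_{\sigma s_{ij}}.$$

The Cauchy–Schwarz inequality gives $|g_\sigma|\le(N+2n)\,g_{\mathrm{id}}/|\lambda_{1j}|$. Inserting this into (4.18) with $\tau=\mathrm{id}$ shows that $g_{\mathrm{id}}/\mathcal Z_n$ stays bounded as $\lambda_1\to\pm i\infty$. Hence $g_\sigma/\mathcal Z_n\to0$ for $\sigma\notin\mathcal S_{n-1}$. Now (4.18) for general $\tau$ gives property 3, and part (A) is proved.

### 4.3. The case $n=2$

The function $\Sigma_n(\lambda)=\langle\sum_\sigma P_\sigma\rangle_\lambda$ is symmetric by property 4. At $\lambda_{12}=1$, relation (4.7) gives $s_{12}E_\lambda=E_\lambda$, so $P_{12}D_n=-D_n$. Thus $\Sigma_n$ vanishes whenever some $\lambda_{ij}=\pm1$.

With $x=\lambda_{12}$ we can therefore write

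$$p(x):=\langle P_{12}\rangle=-1+(1-x^2)\,w(x),$$

where $w$ is even, is holomorphic for $|\operatorname{Re}x|<N$, and tends to zero at $\pm i\infty$. For $Z=P_{12}$, equation (4.1) says that

$$\mu(x):=-\frac{xp(x)+1}{x(x^2-1)}=w(x)+\frac1{x(x+1)}$$

satisfies $\mu(x)=\mu(N-x)$. In terms of $\psi=\Gamma'/\Gamma$, the solution is

$$w(x)=\frac1N\sum_\pm\Bigl[\psi\Bigl(1+\frac{1\pm x}N\Bigr)-\psi\Bigl(1\pm\frac xN\Bigr)\Bigr].\tag{4.19}$$

Indeed, the difference of the two sides of (4.19) is $N$-periodic, entire and polynomially bounded, and it vanishes at $i\infty$. For $N=3$ this is the two-site result of [10], with $p=\frac13-24\,\omega^{(1)}$.

### 4.4. The case $n=3$

For three sites the integral can be reduced to a single one, for every $N$. Put $x=\lambda_{12}$, $y=\lambda_{13}$, $z=y-x$, $U=P_{12}P_{23}$, and

$$\Omega(\lambda)=\frac{xyz\,\Sigma_3(\lambda)}{(1-x^2)(1-y^2)(1-z^2)}.$$

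This function is holomorphic in $\mathcal U_3$ and tends to zero as $\lambda_1\to\pm i\infty$. Properties 2 and 4 give $\langle P_{12}\rangle=p(x)$, $\langle P_{23}\rangle=p(z)$, and

$$\langle P_{13}\rangle=p(y)+\frac{p(z)}{xy}+\frac{p(x)}{yz}-\frac{p(y)}{xz},\qquad
\langle U-U^{-1}\rangle=\frac{z\,p(z)}{xy}+\frac{(x-z)\,p(y)}{xz}-\frac{x\,p(x)}{yz}.\tag{4.20}$$

So $\Omega$ is the only unknown. For $Z=P_{13}$, direct multiplication gives

$$(T^{-1}*Z)\,T=\frac{(x(y-N)+1)(xyP_{13}+yU+x+P_{12})-y(xyU+yP_{13}+xP_{23}+U^{-1})}{(x^2-1)(y^2-1)}.$$

By (4.20), the expectation value of this operator is

$$\frac{N(z^2-1)}{2z}\Bigl[\Omega+\frac{\mu(x)+w(z)}{1+y}-\frac{\mu(y)+w(z)}{1+x}\Bigr]
-\mu(x)\Bigl[\frac N2+\frac{2x-N}{2z}\Bigr]+\mu(y)\Bigl[y(N-y)-\frac N2+\frac{2y-N}{2z}\Bigr].$$

The right-hand side of (4.1) is the same expression after the substitutions $(x,y,z)\mapsto(N-x,N-y,-z)$ and $\Omega\mapsto-\Omega(\lambda^-)$. The last two terms are invariant under them. With $\kappa(x)=\frac1{1+x}+\frac1{1+N-x}$, we are left with

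$$\Omega(\lambda^-)-\Omega(\lambda)=r(x,y):=\bigl(\mu(x)+w(z)\bigr)\kappa(y)-\bigl(\mu(y)+w(z)\bigr)\kappa(x).\tag{4.21}$$

For imaginary $\lambda$ it follows that

$$\Omega(\lambda)=\frac1{2iN}\int_{N/2-i\infty}^{N/2+i\infty}\cot\frac{\pi(\lambda_1-s)}N\;r(s-\lambda_2,s-\lambda_3)\,ds.\tag{4.22}$$

To see this, note that the continuation of the integral in $\lambda_1$ satisfies (4.21) by the residue theorem. By Liouville's theorem it differs from $\Omega$ by a constant. Its limits at $\lambda_1=\pm i\infty$ are opposite, so the constant is zero.

### 4.5. Homogeneous limit

Formula (4.11) is regular at $\lambda=0$, where it becomes

$$D_n(0)=\frac{\Gamma(1+1/N)^{n(n+1)}}{N^n\prod_{m=1}^n\Gamma(1+m/N)^2}\sum_{\sigma\in\mathcal S_n}\operatorname{sgn}(\sigma)\,(E_0,\sigma E_0)\,P_\sigma.\tag{4.23}$$

By part (A), these matrices are positive, normalized and compatible with both partial traces. They therefore define a translation-invariant state of the infinite chain. By (4.19), its energy per site is

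$$e_*=p(0)=1+\frac2N\bigl(\psi(1/N)-\psi(1)\bigr),\tag{4.24}$$

which is Sutherland's value [7].

Let $Le_L$ be the lowest eigenvalue of $H_L$. In Appendix C we prove that

$$e_L\ge e_*-O(L^{-1/2}).\tag{4.25}$$

Take any translation-invariant state, with energy $e$ per site. Its restriction to $L$ sites is a trial state for $H_L$, so $Le_L\le(L-1)e+1$. By (4.25), $e\ge e_*$. Thus (4.23) minimizes the energy per site. For a finite-range interaction, the translation-invariant minimizers are exactly the translation-invariant ground states [21]. This proves part (C), and it also shows that $e_L\to e_*$.

For three sites, (4.20) and (4.22) give

$$\langle P_{13}\rangle=-1+4w(0)-\tfrac32w''(0),\qquad
\langle P_{12}P_{23}\rangle=\langle P_{23}P_{12}\rangle=1-3w(0)+\tfrac34w''(0)+\tfrac12\Sigma_3(0),$$

$$\Sigma_3(0)=\frac{i\pi^2}{2N^3}\int_{N/2-i\infty}^{N/2+i\infty}\frac{\cos(\pi s/N)}{\sin^3(\pi s/N)}\Bigl[\bigl(\mu(s)+w(0)\bigr)\kappa'(s)-\mu'(s)\kappa(s)\Bigr]ds.\tag{4.26}$$

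Together with (4.24), these values determine $D_3(0)$, and they extend the three-site results of [10, 11] to every $N$. As a check, for $N=2$ the first formula gives $\langle P_{13}\rangle=1-8\log2+\frac92\zeta(3)$, which is Takahashi's result [22].

## 5. Conclusions

Formula (4.11) solves the rqKZ problem of the rational $\mathfrak{sl}_N$-model for segments of any length. For $N\ge3$ the solution is unique in the class described in Section 3. Both the reduction relations and the rqKZ equation come from the identity (4.13). The former arise from its boundary term, and the latter from the range of parameters in which that term vanishes.

We have proved that (4.23) is a ground state. To identify it with the limit of the finite-volume ground states, it would suffice to know that the infinite chain has only one translation-invariant ground state. This is generally expected, but we have not proved it. We have also not reduced the integrals with $n\ge4$ to a minimal set of transcendental functions. That question, raised in [10], is now a question about the integrals $(E_\lambda,\sigma E_{-\lambda})$.

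## Appendix A. Derivation of formula (4.10)

**Uniqueness among continuous solutions.** Suppose that $E$ is continuous and $E(0)=0$. Suppose also that, away from the hyperplanes $t_i=t_j$, it is $C^1$ and satisfies $d_iE=\lambda_iE$. We have

$$\sum_it_id_i=N\sum_it_i\partial_i+\frac12\sum_{i<j}t_{ij}\coth\frac{t_{ij}}2\,(1-s_{ij})+\frac12\sum_{i<j}t_{ij}s_{ij}.$$

The middle term is positive semidefinite on each $\mathcal S_n$-orbit. So for $t$ with distinct coordinates, the function $Q(r)=\sum_\sigma|(\sigma E)(rt)|^2$ satisfies $Q'\le cQ$ for $r>0$. Since $Q(0)=0$, we get $E=0$.

**Existence of the limit.** For $t_1>\max_{j\ge2}t_j$ put

$$h=e^{-\lambda_1t_1/N}\prod_{j\ge2}\Bigl(2\sinh\frac{t_{1j}}2\Bigr)^{1/N},\qquad f=hE_\lambda,\qquad \epsilon_j=\frac{h\cdot s_{1j}E_\lambda}{e^{t_{1j}}-1}.$$

Let $d_j'$ be the operators (4.3) in the variables $t'$. Equations (4.4) become

$$N\partial_1f=\sum_{j\ge2}\epsilon_j,\qquad(d_j'-\lambda_j)f=-\epsilon_j.\tag{A.1}$$

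By (4.5), $\epsilon_j=O(t_1^\ell e^{-(1-a)t_1})$, locally uniformly in $t'$ and in $\lambda\in\mathcal U_n$. So $f$ converges locally uniformly as $t_1\to\infty$. Away from the hyperplanes its first derivatives converge too, by (A.1). The uniqueness just proved shows that the limit is $c_n(\lambda)E_{\lambda'}(t')$, with $c_n$ holomorphic in $\mathcal U_n$.

For imaginary $\lambda$, multiply the first equation in (A.1) by $\Delta_{n-1}(t')$ and integrate from $t_1=1+\max_{j\ge2}|t_j|$. With (4.5), this gives $\Delta_n|E_\lambda|\le c\,(1+|t'|)^\ell$ beyond that point. For smaller $t_1\ge0$ the same bound follows directly from (4.5).

**The constant.** For generic $\lambda$, relation (4.7) expands $n!\,\Phi_\lambda$ in the linearly independent functions $E_{\sigma\lambda}$. Only the longest permutation contributes to $E_{(\lambda_n,\dots,\lambda_1)}$, with coefficient $\prod_{i<j}(1-1/\lambda_{ij})$. Since $\Phi_\lambda$ is symmetric in $\lambda$,

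$$n!\,\Phi_\lambda=\sum_\sigma b(\sigma\lambda)E_{\sigma\lambda},\qquad b(\lambda)=\prod_{i<j}\Bigl(1+\frac1{\lambda_{ij}}\Bigr).$$

Choose a generic $\lambda\in\mathcal U_n$ with $\operatorname{Re}\lambda_1>\dots>\operatorname{Re}\lambda_n$. Multiply by $\Delta_ne^{-\lambda\cdot t/N}$ and send $t_1,t_2,\dots$ to $+\infty$, one after another. Only $\sigma=\mathrm{id}$ survives, both here and in (4.6). Hence

$$c_n(\lambda)\,c_{n-1}(\lambda')\cdots=\frac{n!\,\mathbf c(\lambda)}{b(\lambda)}=C_n(\lambda).$$

By analyticity $c_n(\lambda)=C_n(\lambda)/C_{n-1}(\lambda')$ throughout $\mathcal U_n$, which is (4.10).

## Appendix B. Uniqueness of the solution

Let $N\ge3$. We use the following fact, which is immediate from the Fourier expansion.

**(L)** An entire $N$-periodic function that is $O\bigl((1+|y|)^me^{\pi y/N}\bigr)$ for all $y=\operatorname{Im}x$ is zero.

Properties 1 and 6 fix $D_1$. Suppose that two solutions agree for $n-1$ sites, and let $\delta$ be their difference for $n$ sites. Then $\delta$ satisfies (4.2) and properties 4–7. Moreover $\operatorname{tr}_1\delta=\operatorname{tr}_n\delta=0$, and $\delta\to0$ as $\lambda_1\to\pm i\infty$.

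Fix imaginary $\lambda'$, write $x=\lambda_1$, and write (4.2) as $\delta(x-N)=\mathcal A(x)\delta(x)$. By (2.2), $\mathcal A^{\pm1}$ are products of rational factors. Each factor depends on a single difference $x-\lambda_j$, has poles only at integer values of that difference, and tends to the identity at infinity.

**Exponential decay.** Let $\mathcal E$ be the space of $GL_N$-invariant matrices with $\operatorname{tr}_1Y=0$, and put $\mathcal P=\sum_{j\ge2}P_{1j}$. Invariant matrices are spanned by the $P_\sigma$. So (2.3) and its transpose give, for $Y\in\mathcal E$,

$$Y*\mathcal P=(N+\mathcal P)Y,\qquad \mathcal P*Y=Y(N+\mathcal P).$$

Expanding (4.2), we find $\mathcal A(x)Y=(1-2N/x)Y+O(x^{-2})$.

Hence $f=\delta/x^2$ satisfies $f(x-N)=\mathcal B(x)f(x)$, where

$$\mathcal B(x)=\frac{x^2}{(x-N)^2}\Bigl(1-\frac{K_1}N\Bigr)\mathcal A(x)=1+O(x^{-2})\quad\text{on }\mathcal E.$$

For large $|y|$ the product $\Pi(x)=\mathcal B(x+N)\mathcal B(x+2N)\cdots$ converges and equals $1+O(1/|y|)$. The function $\Pi^{-1}f$ is $N$-periodic and polynomially bounded. It is therefore holomorphic in $e^{\pm2\pi ix/N}$ at $x=\pm i\infty$, and it vanishes there. Thus $\delta=O(y^2e^{-2\pi|y|/N})$ for $|\operatorname{Re}x|\le N/2$.

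**Passage to two sites.** Suppose that $\delta\not\equiv0$. By analyticity we can choose a sequence of imaginary $\lambda'$ along which $\delta(\cdot,\lambda')\not\equiv0$ and all mutual distances between $\lambda_2,\dots,\lambda_n$ tend to infinity.

For each member of the sequence, $e^{-\pi y/N}\|\delta(x)\|$ attains its maximum on $|\operatorname{Re}x|\le N/2$. Translate all parameters and rescale $\delta$ so that this maximum equals $1$ and is attained at $y=0$.

The difference equation then gives a uniform bound $\|\delta\|\le c\,e^{\pi y/N}$ on the strip $\mathcal V=\{|\operatorname{Re}x|<N-\frac14\}$, outside the discs of radius $\frac14$ around the points of $\lambda_j+\mathbb Z$. The maximum principle extends the bound into the discs. By Montel's theorem, a subsequence converges in $\mathcal V$ to a nonzero function with the same bound. We denote the limit again by $\delta$.

Passing to a further subsequence, we may assume that at most one $\lambda_j$ converges and that the others tend to infinity. If none converges, then $\delta$ is periodic, which contradicts (L). Otherwise, translate the limit of $\lambda_j$ to $0$. Then $\delta$ satisfies (4.2) with $T=R_{1j}(x)$, and $\operatorname{tr}_1\delta=0$. Also $\operatorname{tr}_j\delta=0$, because the $R$-matrices that move site $j$ to the right end tend to the identity.

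Taking matrix elements in the other sites, we may regard $\delta$ as an operator on two sites. It need not be $GL_N$-invariant.

**The two-site equation.** Put $P=P_{1j}$ and

$$\eta=\frac{x\,\delta}{x^2-1},\qquad\alpha=\operatorname{tr}_1(\eta P),\qquad\beta=\operatorname{tr}_1(P\eta).$$

Since both partial traces of $\eta$ vanish, (4.2) becomes

$$(x+P)\,\eta(x)-(1\otimes\alpha(x))P=\eta(x-N)\,(x-N-P)+P\,(1\otimes\beta(x-N)).\tag{B.1}$$

Multiply by $P$ on the right or on the left, and apply $\operatorname{tr}_1$. With $\tau=\operatorname{tr}(\eta P)$, we get

$$(x-N)\bigl(\alpha(x)-\alpha(x-N)\bigr)=\tau(x-N)\,1,\qquad x\bigl(\beta(x)-\beta(x-N)\bigr)=\tau(x)\,1.\tag{B.2}$$

Taking the trace shows that $\tau/x$ is periodic. Its only possible poles in $\mathcal V$ are at $\pm1$. Since $N\ge3$, the translates $\pm(1-N)$ are regular points in $\mathcal V$. So $\tau/x$ is entire, and it vanishes by (L). Now (B.2) shows that $\alpha$ and $\beta$ are periodic, and the same argument gives $\alpha=\beta=0$.

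Decompose $\eta$ into four blocks with $P\eta=\varepsilon\eta$ and $\eta P=\varepsilon'\eta$, where $\varepsilon,\varepsilon'=\pm1$. By (B.1), for each block the function

$$q(x)=\eta(x)\,\frac{\Gamma(1+(x+\varepsilon)/N)}{\Gamma((x-\varepsilon')/N)}$$

is periodic. In the strip $-\frac12\le\operatorname{Re}x\le N-\frac12$ its only possible singularity is a simple pole at $x=1$, and $q(0)=0$. So (L) applies to

$$q(x)\,\frac{\sin(\pi(x-1)/N)}{\sin(\pi x/N)}$$

and gives $q=0$. The limit $\delta$ is therefore zero. This contradiction completes the induction and proves part (B).

## Appendix C. Derivation of the bound (4.25)

We turn the inversion relation method [23] into an inequality. The transfer matrices

$$\mathsf t(v)=\operatorname{tr}_0\,(P_{0L}-v)\cdots(P_{01}-v)$$

commute, $\mathsf t(0)$ is the shift operator, and $\mathsf t(0)^{-1}\mathsf t'(0)=-H_L$. Choose a joint eigenvector in the lowest eigenspace of $H_L$. Its eigenvalue $\Lambda(v)$ is a polynomial of degree $L$, with $|\Lambda(0)|=1$ and $\Lambda'(0)/\Lambda(0)=-Le_L$.

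**An upper bound on $\Lambda$.** On the line $\operatorname{Re}v=0$ the matrix $(P-v)/|1-v|$ is unitary, so $|\Lambda|\le N|1-v|^L$. The partial transpose $Q$ of $P$ is Hermitian with eigenvalues $0$ and $N$. On the line $\operatorname{Re}v=N/2$ the matrix $(Q-v)/|v|$ is therefore unitary. Transposing the auxiliary space gives $|\Lambda|\le N|v|^L$ on that line.

The function

$$\varphi(v)=\frac{\Gamma(1-v/N)\,\Gamma((1+v)/N)}{N\,\Gamma(1+v/N)\,\Gamma(1+(1-v)/N)}$$

is holomorphic between the two lines and is $O(1/|v|)$ at infinity. Its modulus is $1/|1-v|$ on the first line and $1/|v|$ on the second. The maximum principle gives

$$|\Lambda(v)|\,|\varphi(v)|^L\le N\qquad(0\le\operatorname{Re}v\le N/2).\tag{C.1}$$

Moreover $\log\varphi(v)=e_*v+O(v^2)$.

**Absence of zeros near the origin.** Put $\bar{\mathsf t}(v)=\operatorname{tr}_{\bar0}(Q_{\bar0L}+v)\cdots(Q_{\bar01}+v)$. Then

$$\mathsf t(v)\,\bar{\mathsf t}(v)=\operatorname{tr}_{0\bar0}M_L\cdots M_1,\qquad M_j=(P_{0j}-v)(Q_{\bar0j}+v).$$

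On the singlet of the two auxiliary spaces, $Q_{\bar0j}$ acts as $P_{0j}$, so $M_j$ acts as $1-v^2$. The range of $P_{0j}Q_{\bar0j}=Q_{\bar00}P_{0j}$ lies in the singlet subspace. Hence $M_j$ is block triangular, and its other diagonal block has norm at most $(N+1)|v|+|v|^2$. For $|v|\le1/(2N+4)$ this gives

$$\bigl\|\mathsf t(v)\,\bar{\mathsf t}(v)-(1-v^2)^L\bigr\|\le N^22^{-L}.$$

For large $L$, therefore, $\mathsf t(v)$ is invertible in this disc, and none of the $L$ zeros of $\Lambda$ lies there.

Factorizing $\Lambda$, we get $\log|\Lambda(v)|=-Le_Lv+O(Lv^2)$ for small $v>0$, uniformly in $L$. Together with (C.1), this yields

$$e_L\ge e_*-\frac{\log N}{Lv}-O(v).$$

Taking $v=L^{-1/2}$ proves (4.25).

## References

1. M. Jimbo, K. Miki, T. Miwa, A. Nakayashiki, Phys. Lett. A **168** (1992) 256.
2. N. Kitanine, J. M. Maillet, V. Terras, Nucl. Phys. B **567** (2000) 554.
3. H. Boos, V. Korepin, J. Phys. A **34** (2001) 5311.
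4. H. Boos, M. Jimbo, T. Miwa, F. Smirnov, Y. Takeyama, Algebra i Analiz **17** (2005) 115; Commun. Math. Phys. **261** (2006) 245.
5. M. Jimbo, T. Miwa, F. Smirnov, J. Phys. A **42** (2009) 304018.
6. K. Fukai, arXiv:2611.20181; arXiv:2612.33004.
7. B. Sutherland, Phys. Rev. B **12** (1975) 3795.
8. Y. Koyama, Commun. Math. Phys. **164** (1994) 277.
9. T. Kojima, S. Yamasita, J. Phys. A **34** (2001) 1181.
10. H. Boos, A. Hutsalyuk, Kh. S. Nirov, *On the calculation of the correlation functions of the $\mathfrak{sl}_3$-model by means of the reduced qKZ equation*, arXiv:1804.09756.
11. G. A. P. Ribeiro, A. Klümper, *Correlation functions of the integrable $SU(n)$ spin chain*, arXiv:1804.10169.
12. A. Klümper, Kh. S. Nirov, A. V. Razumov, *Reduced qKZ equation: general case*, arXiv:1905.06014.
13. H. Jürgens, H. Boos, *On the properties of the density matrix of the $\mathfrak{sl}_{n+1}$-invariant model*, arXiv:2308.15439.
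14. I. Cherednik, Invent. Math. **106** (1991) 411.
15. E. M. Opdam, Acta Math. **175** (1995) 75.
16. D. Bernard, M. Gaudin, F. D. M. Haldane, V. Pasquier, J. Phys. A **26** (1993) 5219.
17. M. Kasatani, Y. Takeyama, Funkcial. Ekvac. **50** (2007) 491.
18. F. Knop, S. Sahi, Invent. Math. **128** (1997) 9.
19. B. Schapira, Geom. Funct. Anal. **18** (2008) 222; arXiv:math/0605045.
20. G. J. Heckman, E. M. Opdam, Compositio Math. **64** (1987) 329; E. M. Opdam, Math. Z. **212** (1993) 313.
21. O. Bratteli, A. Kishimoto, D. W. Robinson, Commun. Math. Phys. **64** (1978) 41.
22. M. Takahashi, J. Phys. C **10** (1977) 1289.
23. Yu. G. Stroganov, Phys. Lett. A **74** (1979) 116.
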